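\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\dc}{\mathrm{d}^c}
\newcommand{\ddc}{\mathrm{d}\mathrm{d}^c}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Conformal products and positive forms on lcK manifolds]{Conformal products and positive forms on compact locally conformally K\"ahler manifolds}
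\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a compact strictly locally conformally K\"ahler manifold of complex dimension $n$ carries no reducible Riemannian metric with complex factors, and no positive $(p,p)$-form $\Omega$ with $\ddc\Omega\ge0$ for $1\le p\le n-2$. The first statement extends the recent solution of the product conjecture to local products. The second one rules out astheno-K\"ahler and $p$-pluriclosed metrics in all these degrees, and completes the proof of a conjecture of Fino, Grantcharov and Verbitsky. Both are special cases of an instability theorem for families of semi-positive forms, which is proved by solving Monge--Amp\`ere equations on large cyclic coverings.
\end{abstract}

\maketitle

\section{Introduction}

Weyl connections with special holonomy come in two large families. Those with reducible holonomy are the conformal product structures of \cite{bm}. Those which are closed and preserve an orthogonal complex structure correspond to locally conformally K\"ahler (lcK) metrics, that is, to Hermitian forms $\omega$ with $\di\omega=\theta\wedge\omega$ for a closed $1$-form $\theta$. Such a metric is called strictly lcK if $\theta$ is not exact.

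A recurrent problem is to decide when a connection of one of these types can coexist, on a compact manifold, with a second special structure. For conformal products, the second structure has been taken to be a metric with special holonomy in the same conformal class \cite{bfm,mpk,mpe,mpr}. In \cite{mpr}, Moroianu and Pilca consider reducible metrics. They encode the two holonomy reductions by two involutions of the tangent bundle, and determine the metric when, for instance, these involutions commute. For lcK metrics the corresponding holonomy problem was solved in \cite{mmp}.

In all these works the two structures belong to one conformal class, so that they are related by curvature identities. Here we remove this link and only ask them to be compatible with the same complex structure. The following is thus a complex counterpart of \cite[Question 1.1]{mpr}, rather than a case of it.

\begin{question}\label{q}
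Can a compact complex manifold with a strictly lcK metric also carry a reducible metric, or a conformal product structure, whose factors are complex? Which special Hermitian metrics can it carry?
\end{question}

Some examples have to be kept in mind. The flat connection of a Hopf manifold $(\C^n\setminus\{0\})/\Z$ is a conformal product structure with complex factors. So is the standard Weyl connection of an lcK Oeljeklaus--Toma manifold $(\mathbb H^s\times\C)/\Gamma$, see \cite{ot,mmp2}. Moreover, the standard lcK metric of $S^1\times S^{2n-1}$ is reducible, but its factors are not complex.

The simplest instance of the first part of Question \ref{q} is the product conjecture: a product of two compact complex manifolds of positive dimension is never strictly lcK. It was checked in \cite{ovv} for the classes of examples known at the time, and was proved recently by Stanciu \cite{st}. His argument uses the compactness of the factors, which is lost for local products.

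The second part goes back to Vaisman \cite{v}, who proved that a compact strictly lcK manifold has no K\"ahler metric. Its expected answer was formulated by Fino, Grantcharov and Verbitsky \cite[Conj. 5.3]{fgv}, see also \cite{ao,ov}:

\begin{conjecture}\label{c}
A compact strictly lcK manifold of complex dimension $n$ has no balanced metric, and no Hermitian form $\eta$ such that $\ddc(\eta^p)=0$ for some $1\le p\le n-2$.
\end{conjecture}

Such metrics are called $p$-pluriclosed; they are pluriclosed for $p=1$ and astheno-K\"ahler for $p=n-2$. Angella and Otiman \cite{ao} proved Conjecture \ref{c} for Vaisman manifolds, on which they also excluded $p$-K\"ahler forms and holomorphic symplectic structures. Kato manifolds were studied in \cite{iopr}. Ornea and Verbitsky \cite{ov} reduced the balanced case to a pseudo-effectivity statement for the Lee class, which has just been established by Gentili and Otiman \cite{go} and by Pan, Sheng and You \cite{psy}.

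In this paper we prove Conjecture \ref{c} in all degrees, and we exclude reducible metrics with complex factors. Consider the following conditions on a compact complex manifold $(M,J)$ of dimension $n$ (the terminology is explained in Section \ref{sdef}):
\begin{enumerate}[label=(\roman*)]
\item Some Riemannian metric on $M$ has a parallel orthogonal involution $P\ne\pm\mathrm{Id}$ which commutes with $J$.
\item $M$ has a leafwise exact conformal product structure with $J$-invariant factors.
\item $M$ has two complementary foliations with complex leaves of positive dimension, each of which has an invariant transverse volume form.
\item For some $1\le p\le n-2$ there is a $(p,p)$-form $\Omega\ge0$, positive at one point at least, such that $\ddc\Omega\ge0$.
\item There is a closed $(n-1,n-1)$-form $\Omega\geq 0$, positive at one point at least.
\item $n=2m\ge4$, and there is a holomorphic $2$-form $\sigma$ with $\sigma^m\not\equiv0$.
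\end{enumerate}
One has (i)$\Rightarrow$(ii)$\Rightarrow$(iii), and (i) holds on products. A $p$-pluriclosed metric gives (iv) and a balanced metric gives (v). Our main result is:

\begin{thm}\label{main}
Let $(M,J)$ be a compact connected complex manifold of dimension $n\ge2$ which satisfies one of the conditions {\rm(i)--(vi)}, or which has a holomorphic surjection onto a compact complex $n$-manifold satisfying one of them. Then $(M,J)$ has no strictly lcK metric. In particular, Conjecture \ref{c} holds.
\end{thm}

The balanced case, which is due to \cite{go,psy}, and the case of global products, due to \cite{st}, are recovered along the way; we do not use them. Remark \ref{sharp} shows that the hypotheses are sharp in several respects.

All six cases have a common explanation. Call a $(p,p)$-form $\Omega\ge0$ \emph{admissible} if either $1\le p\le n-2$ and $\ddc\Omega\ge0$, or $p=n-1$ and $\di\Omega=0$. A finite family of forms is \emph{semistable} at a point if their traces cannot be made simultaneously small by a choice of Hermitian metric with fixed volume form (Definition \ref{semi}).

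\begin{thm}\label{inst}
On a compact connected strictly lcK manifold of complex dimension $n\ge 2$, the set of points at which a given finite family of admissible forms is semistable has measure zero.
\end{thm}

The idea of the proof is as follows. On the K\"ahler cover, the region where the K\"ahler metric is small consists of infinitely many layers, all of the same size for the lcK metric. We deform the K\"ahler form into a form $\Theta$ which spreads a bounded amount of volume evenly over $L$ of these layers. By Stokes' theorem, the mass of an admissible form with respect to $\Theta$ stays bounded as $L\to\infty$. On the other hand, semistability forces this mass to grow at least like $L^{1/n}$. Playing a cohomological mass bound against the solution of a Monge--Amp\`ere equation is a method which we borrow from Chiose \cite{chi} and Popovici \cite{pop}, who used it on compact manifolds.

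In the present setting the layers need not be compact, the K\"ahler form need not have a potential, and we have no bound for the potential of $\Theta$ which is uniform in $L$. We deal with the first point by working on finite cyclic coverings, where the K\"ahler condition only holds up to small errors. The other two are handled by a truncation and a Hardy inequality.

The paper is organized as follows. Section \ref{sdef} fixes the notation, and Section \ref{ssemi} reduces Theorem \ref{main} to Theorem \ref{inst}. The forms $\Theta$ are constructed in Section \ref{sma}, and the estimates which are uniform in $L$ are derived in Section \ref{sint}. Section \ref{sproof} contains the proof of Theorem \ref{inst}. Two routine mass bounds are postponed to the Appendix.

\section{Definitions and notation}\label{sdef}

All forms are smooth. On a complex manifold $(M,J)$ of dimension $n\ge2$ we write $\dc:=i(\bar\partial-\partial)$, so that $\ddc=2i\partial\bar\partial$. Hermitian metrics are identified with their fundamental forms.

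\begin{defn}
A \emph{conformal product structure} on a Riemannian manifold $(M,g)$ consists of a torsion-free connection $D$ with $Dg=-2\vartheta\otimes g$ for some $1$-form $\vartheta$, and of an orthogonal splitting $\T M=T_1\oplus T_2$ into non-zero $D$-parallel distributions, its \emph{factors}. We call it \emph{leafwise exact} if there are $f_1,f_2\in C^\infty(M)$ such that $\vartheta=\di f_1$ on $T_2$ and $\vartheta=\di f_2$ on $T_1$.
\end{defn}

This property only depends on $D$, on the splitting and on the conformal class of $g$. It holds for Levi-Civita connections of reducible metrics, where $\vartheta=0$. It also holds for the adapted connection of any metric $e^{2u_1}g_1+e^{2u_2}g_2$ on a product $M_1\times M_2$, with arbitrary functions $u_1,u_2$, cf. \cite{bm}.

\begin{defn}
A real $(p,p)$-form $\Omega$ is \emph{semi-positive}, written $\Omega\ge0$, if its restriction to every complex $p$-plane is non-negative. It is \emph{positive} at $x$ if its restriction to every complex $p$-plane of $\T_xM$ is positive.
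\end{defn}

This is the weakest of the usual notions of positivity. It is equivalent to the non-negativity of $\Omega\wedge S$ for every product $S$ of $n-p$ semi-positive $(1,1)$-forms \cite[Ch. III, \S1]{dem}. If $\omega$ is a Hermitian form and $M$ is compact, then $\Omega\le C\omega^p$ for some constant $C$. If $\Omega$ is positive at $x$, then $\Omega\ge c\,\omega^p$ near $x$ for some $c>0$.

Norms are taken with respect to $\omega$, and in pointwise estimates we identify forms of top degree with functions by means of $\omega^n$.

\begin{lemma}\label{point}
Let $S$ be a product of $j$ semi-positive $(1,1)$-forms, let $u$ be a real function, and let $B$, $B'$ be forms of degrees $2n-2j$ and $2n-2j-1$. Then, with $C$ depending only on $n$,
\begin{align*}
|B\wedge S|&\le C|B|\;S\wedge\omega^{n-j},\\
|\dc u\wedge B'\wedge S|&\le C|B'|\,\big(\di u\wedge\dc u\wedge S\wedge\omega^{n-j-1}\big)^{1/2}\big(S\wedge\omega^{n-j}\big)^{1/2}.
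\end{align*}
\end{lemma}

\begin{proof}
At each point, $S$ is a non-negative linear combination of forms $\prod_{a=1}^j i\,e_a\wedge\bar e_a$, where $e_1,\dots,e_j$ are orthonormal $(1,0)$-forms. Wedging with such a form amounts to restricting to the complex subspace $\bigcap_a\ker e_a$, where both inequalities are obvious. It remains to sum, using the Cauchy--Schwarz inequality in the second case.
\end{proof}

We will use the following classical existence result.

\begin{thm}[Cherrier \cite{che}]\label{cherrier}
Let $(Y,\kappa)$ be a compact Hermitian manifold of dimension $n$, let $F\in C^\infty(Y)$ and let $\e>0$. There is $V\in C^\infty(Y)$ such that $\kappa+\ddc V>0$ and $(\kappa+\ddc V)^n=e^{\e V+F}\kappa^n$.
\end{thm}

From Section \ref{sma} on, we work under the following assumption.

\begin{hypothesis}\label{hyp}
$(M,J,\omega)$ is a compact connected Hermitian manifold of complex dimension $n\ge2$ with $\di\omega=\theta\wedge\omega$, where $\theta$ is closed and not exact. Moreover, $\Omega_1,\dots,\Omega_r$ are admissible forms on $M$, of bidegrees $(n-k_i,n-k_i)$ with $1\le k_i\le n-1$.
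\end{hypothesis}

\section{Semistable families}\label{ssemi}

\begin{defn}\label{semi}
Let $\Omega_1,\dots,\Omega_r$ be semi-positive forms of bidegrees $(n-k_i,n-k_i)$ on a Hermitian manifold $(M,\omega)$. For $x\in M$ we set
\begin{equation}\label{mu}
\mu(x):=\inf_\eta\ \sum_{i=1}^r\frac{\Omega_i\wedge\eta^{k_i}}{\omega^n},
\end{equation}
where $\eta$ runs over the positive $(1,1)$-forms on $\T_xM$ with $\eta^n=\omega^n$. The family is \emph{semistable at $x$} if $\mu(x)>0$.
\end{defn}

The function $\mu$ is non-negative and upper semi-continuous, and semistability does not depend on $\omega$. The name is that of geometric invariant theory: $\mu(x)>0$ means that the $\mathrm{SL}(\T_xM)$-orbit of the family stays away from the origin.

\begin{prop}\label{red}
Under each of the conditions {\rm(i)--(vi)}, there is a family of admissible forms on $M$ which is semistable on a non-empty open set.
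\end{prop}

\begin{proof}
Condition (i) is a special case of (ii), with $T_1,T_2$ the eigenspaces of $P$. Assume (ii), and let $n_i$ be the complex rank of $T_i$. Let $\nu_i$ be the Riemannian volume form of $T_i$ for its complex orientation, extended by zero on the other factor. Then $D\nu_i=-2n_i\,\vartheta\otimes\nu_i$. As $D$ is torsion-free, the factors are integrable and $\di\nu_i=-2n_i\,\vartheta\wedge\nu_i$. Since $\di f_1-\vartheta$ vanishes on $T_2$, we have $(\di f_1-\vartheta)\wedge\nu_1=0$, so $e^{2n_1f_1}\nu_1$ is closed. The same holds for $e^{2n_2f_2}\nu_2$, which proves (iii).

Assume (iii), and let $T_1,T_2$ be the tangent distributions of the foliations. We then have closed forms $\Omega_1,\Omega_2$, where $\Omega_i$ is the pull-back of a positive volume form of $T_i$ by the complex linear projection $T_1\oplus T_2\to T_i$. They are semi-positive of type $(n_i,n_i)$, hence admissible. In a basis of $\T_xM$ adapted to the splitting, the two terms of \eqref{mu} are fixed positive multiples of $\det(\eta|_{T_2})$ and $\det(\eta|_{T_1})$. By Fischer's inequality for positive Hermitian matrices,
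$$\det(\eta|_{T_1})+\det(\eta|_{T_2})\ge2\sqrt{\det(\eta|_{T_1})\det(\eta|_{T_2})}\ge2\sqrt{\det\eta}.$$
Thus $\mu>0$ everywhere.

In the cases (iv) and (v), the form $\Omega$ is admissible, and $\Omega\ge c\,\omega^p$ on some open set. There $\Omega\wedge\eta^{n-p}\ge c\,\omega^p\wedge\eta^{n-p}\ge c\,\omega^n$ whenever $\eta^n=\omega^n$, by the arithmetic-geometric mean inequality.

In the case (vi), put $\Omega:=\sigma\wedge\bar\sigma\ge0$. Then $\ddc\Omega=2i\,\partial\sigma\wedge\overline{\partial\sigma}\ge0$ and $2\le n-2$, so $\Omega$ is admissible. If $\eta^n=\omega^n$, then $\Omega\wedge\eta^{n-2}$ is a positive universal multiple of $|\sigma|^2_\eta\,\omega^n$, and $|\sigma^m|_\omega=|\sigma^m|_\eta\le C|\sigma|_\eta^m$. Hence $\mu>0$ on the open set $\{\sigma^m\ne0\}$.
\end{proof}

Admissibility is preserved by pull-back under a holomorphic map between $n$-manifolds, and semistability is preserved at the points where the differential is invertible. For a surjective map these points form a dense open set. Theorem \ref{main} therefore follows from Proposition \ref{red} and Theorem \ref{inst}.

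\begin{remark}\label{sharp}
The standard metric of $S^1\times S^{2n-1}$ shows that $P$ has to commute with $J$ in (i). It satisfies $\ddc\omega=-(\ddc\log|z|^2)^2\le0$, so the sign in (iv) cannot be reversed. In (ii) both exactness conditions are needed, since one of them holds on lcK Oeljeklaus--Toma manifolds. The value $p=n-1$ cannot be allowed in (iv), because of Gauduchon metrics \cite{g}. Finally, Kodaira surfaces show that (vi) fails to be an obstruction for $n=2$.
\end{remark}

\section{A Monge--Amp\`ere equation on cyclic coverings}\label{sma}

We now assume Hypothesis \ref{hyp}. The construction depends on a real number $L\ge1$ and on an integer $N$, which is always taken large in terms of $L$; in particular $N\ge L+1$. We use the following conventions:
\begin{itemize}
\item $C$ denotes positive constants independent of both $L$ and $N$;
\item $C_L$ denotes positive constants independent of $N$;
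\item $o(1)$ denotes quantities which tend to $0$ as $N\to\infty$, for fixed $L$.
\end{itemize}
We set
\begin{equation}\label{epsK}
\e:=e^{-(n-1)L},\qquad K:=\e^{-1}\log\big(1+e^{n(L+1)}\big)\ge1.
\end{equation}
A further number $R\ge1$, depending only on $L$, will be chosen in Lemma \ref{c0}.

\subsection*{The coverings}
Choose closed $1$-forms $\theta_N$ with rational periods such that $\theta_N\to\theta$ in $C^\infty$. Since $\theta$ has a non-zero period, we may assume that the group of periods of $\theta_N$ is $\ell_N\Z$ with $0<\ell_N\le\ell$, for some fixed $\ell$. Pick $\Lambda\in\ell_N\Z$ with $\Lambda\ge4N+2R+16$. Reducing the periods modulo $\Lambda$ defines a finite cyclic covering $M_N\to M$ and a map
$$t\colon M_N\to\R/\Lambda\Z,\qquad \di t=-\theta_N.$$
We view $t$ as taking values in the interval of length $\Lambda$ centred at $R+6$. Objects on $M$ and their lifts to $M_N$ are denoted by the same symbols.

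\emph{From now on, integrals over subsets of $M_N$ are understood to be multiplied by $\ell_N$.} The map $t$ sends each fibre of the covering bijectively onto a coset of $\ell_N\Z/\Lambda\Z$. Hence, for every measurable function $u\ge0$ on $M$ and every interval $I$ of length $|I|\le\Lambda$,
\begin{equation}\label{slab}
(|I|-\ell)\int_Mu\,\omega^n\le\int_{\{t\in I\}}u\,\omega^n\le(|I|+\ell)\int_Mu\,\omega^n.
\end{equation}

Consider the $\Lambda$-periodic function equal to $R+6-|t-R-6|$ on the above interval. Let $\log h$ be its convolution with a fixed even mollifier supported in $[-1,1]$. Then $h(t)=e^t$ for $-2N-1\le t\le R+5$, and
\begin{equation}\label{h}
|h'|+|h''|\le Ch,\qquad h\le C_L,\qquad\int_{M_N}h\,\omega^n\le C_L.
\end{equation}
We introduce the Hermitian form and the open set
$$\kappa:=h(t)\,\omega,\qquad X:=\{-2N-1<t<R+2\}\subset M_N.$$
On $X$ we have $\kappa=e^t\omega$, so $\di\kappa=(\theta-\theta_N)\wedge\kappa$. Therefore
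\begin{equation}\label{dk}
|\di\kappa|+|\dc\kappa|+|\ddc\kappa|\le
\begin{cases}Ch&\text{on }M_N,\\ o(1)\,h&\text{on }X.\end{cases}
\end{equation}

\subsection*{The equation}
Let $f=f(t)$ be a smooth function with $0\le f\le1/L$, equal to $1/L$ on $[-L,0]$ and supported in $[-L-1,1]$. By \eqref{slab},
\begin{equation}\label{f}
\int_{M_N}f\,\omega^n\le C.
\end{equation}
Theorem \ref{cherrier} provides $V\in C^\infty(M_N)$ such that
\begin{equation}\label{ma}
\Theta:=\kappa+\ddc V>0,\qquad\Theta^n=e^{\e V}(\kappa^n+f\,\omega^n).
\end{equation}

\begin{lemma}\label{c0}
We have $-K\le V\le0$. Moreover, $R$ can be chosen independently of $N$ in such a way that $V\ge-\frac12$ on $\{R+1\le t\le R+3\}$.
\end{lemma}

\begin{proof}
At a maximum of $V$ we have $\Theta\le\kappa$, so $V\le0$ by \eqref{ma}. At a minimum we have $\Theta\ge\kappa$, so $e^{\e V}(1+fh^{-n})\ge1$. Since $fh^{-n}\le e^{n(L+1)}$, this gives $V\ge-K$.

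Fix a smooth function $\rho\colon\R\to[0,1]$, equal to $1$ on $[1,3]$ and supported in $[0,4]$. Put $\underline V:=-K+(K-\frac12)\rho(t-R)$. On $E:=\{R\le t\le R+4\}$ we have $\ddc\underline V\ge-CK\omega\ge-CKe^{-R}\kappa$, where $C$ does not depend on $R$. Choose $R\ge1$ such that $1-CKe^{-R}\ge e^{-\e/2n}$.

Let $x$ be a minimum point of $V-\underline V$. If $x\notin E$, then $\underline V(x)=-K\le V(x)$. If $x\in E$, then $f(x)=0$ and $\Theta\ge\kappa+\ddc\underline V\ge e^{-\e/2n}\kappa$ at $x$. Thus \eqref{ma} gives $V(x)\ge-\frac12\ge\underline V(x)$. In both cases $V\ge\underline V$ everywhere.
\end{proof}

The next bounds may depend on $L$, and they only serve to control error terms. They are proved in the Appendix.

\begin{lemma}\label{mass}
Let $S$ be a product of $j$ factors, $1\le j\le n$, each of which is one of the forms $\kappa$, $\Theta$, $\di V\wedge\dc V$. Then $\int_{M_N}S\wedge\omega^{n-j}\le C_L$.
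\end{lemma}

Let $\xi=\xi(t)$ be a smooth function on $X$ with values in $[0,1]$, such that
$$\xi=0\ \text{ for }t\le-2N,\qquad\xi=1\ \text{ for }t\ge-N,\qquad|\xi'|+|\xi''|\le C/N.$$
By Lemma \ref{c0}, if a function $\phi$ on $X$ vanishes on $\{V\ge-1\}$, then $\xi\phi$ has compact support in $X$. For such functions we can integrate by parts as if $\kappa$ were closed and $\xi$ were constant:

\begin{lemma}\label{stokes}
Let $\phi\in C^\infty(X)$ vanish on $\{V\ge-1\}$ and satisfy $|\phi|\le1$. If $S=\Theta^j\wedge\kappa^{n-1-j}$ with $0\le j\le n-1$, then
$$\int_X\xi\phi\;\ddc V\wedge S=-\int_X\xi\;\di\phi\wedge\dc V\wedge S+o(1).$$
\end{lemma}

\begin{proof}
By Stokes' theorem, the error consists of the integrals of $\phi\,\di\xi\wedge\dc V\wedge S$ and $\xi\phi\,\dc V\wedge\di S$. By Lemmas \ref{point} and \ref{mass}, the first one is bounded by
$$\frac CN\Big(\int_X\di V\wedge\dc V\wedge S\Big)^{1/2}\Big(\int_XS\wedge\omega\Big)^{1/2}\le\frac{C_L}N.$$
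Since $\di\Theta=\di\kappa$, the form $\di S$ is a sum of terms $\di\kappa\wedge S'$, where $S'$ is a product of $n-2$ factors equal to $\kappa$ or $\Theta$. By \eqref{dk} and Lemma \ref{point}, each of them contributes at most
$$o(1)\Big(\int_X\di V\wedge\dc V\wedge\kappa\wedge S'\Big)^{1/2}\Big(\int_X\kappa\wedge S'\wedge\omega\Big)^{1/2},$$
which is $o(1)$ by Lemma \ref{mass}.
\end{proof}

\section{Integral estimates}\label{sint}

The aim of this section is to control the region where $V\le-1$, with constants independent of $L$. We call \emph{profile} a smooth non-increasing function $b\colon\R\to[0,1]$ with bounded derivative which vanishes on $[-1,\infty)$. A profile may depend on $L$, but not on $N$.

\begin{lemma}\label{energy}
For every profile $b$ and every $0\le j\le n-1$,
$$\int_X\xi\,|b'(V)|\;\di V\wedge\dc V\wedge\Theta^j\wedge\kappa^{n-1-j}\le C+o(1),$$
where $C$ does not depend on $b$.
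\end{lemma}

\begin{proof}
All these integrals are non-negative. We have $\Theta^n-\kappa^n=\ddc V\wedge\sum_j\Theta^j\wedge\kappa^{n-1-j}$, so by Lemma \ref{stokes} their sum equals
$$\int_X\xi\,b(V)\,(\Theta^n-\kappa^n)+o(1).$$
Since $V\le0$, Equation \eqref{ma} gives $\Theta^n-\kappa^n\le f\omega^n$. We conclude by \eqref{f}.
\end{proof}

The following Hardy inequality reflects the non-exactness of $\theta$.

\begin{lemma}\label{hardy}
For every profile $b$,
$$\int_Xb(V)^2\,e^{(n-1)t}\,\omega^n\le C\sup|b'|+o(1),$$
where $C$ does not depend on $b$.
\end{lemma}

\begin{proof}
Consider on $M$ the operator $Av:=\di v+(n-1)v\theta$. A solution of $Av=0$ vanishes either identically or nowhere, and in the latter case $\theta$ would be exact. So the self-adjoint elliptic operator $A^*A$ is injective, hence surjective. If $A^*Av=-1$, the vector field $Z$ dual to $Av$ satisfies $\mathrm{div}\,Z-(n-1)\theta(Z)=1$. For large $N$ we thus have on $X$
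$$\mathrm{div}\big(e^{(n-1)t}Z\big)=e^{(n-1)t}\big(\mathrm{div}\,Z-(n-1)\theta_N(Z)\big)\ge\tfrac12e^{(n-1)t}.$$
Let $u\in C^\infty(X)$ have compact support. We multiply by $u^2$, integrate by parts and use the Cauchy--Schwarz inequality. This yields
$$\int_Xu^2e^{(n-1)t}\omega^n\le C\int_X|\di u|^2e^{(n-1)t}\omega^n\le C\int_X\di u\wedge\dc u\wedge\kappa^{n-1}.$$
We take $u=\xi\,b(V)$. Then
$$\di u\wedge\dc u\le2\sup|b'|\cdot\xi\,|b'(V)|\,\di V\wedge\dc V+2\,\di\xi\wedge\dc\xi,$$
and the first term is controlled by Lemma \ref{energy} with $j=0$. Finally, the integral of $e^{(n-1)t}\omega^n$ over $X\cap\{t\le-N\}$ is $o(1)$. This takes care of the second term, and allows us to replace $u^2$ by $b(V)^2$ on the left-hand side.
\end{proof}

We will need weighted bounds for the mixed powers of $\Theta$ and $\kappa$. Let $w:=(1+e^t)^{-1}$ on $X$. Since $|w'|\le w\min(1,e^t)$, we have
\begin{equation}\label{w}
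w\le\min(1,e^{-t}),\qquad\di w\wedge\dc w\le Cw^2\kappa.
\end{equation}

\begin{prop}\label{weighted}
Let $G:=X\cap\{-3\le V\le-2\}$. For $0\le j\le n-1$, each of the integrals
$$\int_{X\cap\{V\le-2\}}w\,\kappa^n,\qquad\int_G\xi\;\di V\wedge\dc V\wedge\Theta^j\wedge\kappa^{n-1-j},\qquad\int_G\xi w\;\Theta^j\wedge\kappa^{n-j}$$
is at most $C+o(1)$.
\end{prop}

\begin{proof}
Fix, independently of $L$, a profile $b$ with $b'<0$ on $[-4,-\frac32]$. Then $b$ has a positive lower bound on $(-\infty,-\frac32]$. Put $G':=X\cap\{-4\le V\le-\frac32\}$ and $S_j:=\Theta^j\wedge\kappa^{n-1-j}$. Since $w\kappa^n\le e^{(n-1)t}\omega^n$, Lemmas \ref{hardy} and \ref{energy} give
\begin{equation}\label{two}
\int_{X\cap\{V\le-3/2\}}w\,\kappa^n\le C+o(1),\qquad\int_{G'}\xi\;\di V\wedge\dc V\wedge S_j\le C+o(1).
\end{equation}
This proves the first two bounds.

For the third one, fix a smooth function $u\colon\R\to[0,1]$, equal to $1$ on $[-3,-2]$ and supported in $[-4,-\frac32]$. Set
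$$a_j:=\int_X\xi w\,u(V)^2\,\Theta^j\wedge\kappa^{n-j}.$$
By \eqref{two}, $a_0\le C+o(1)$. By Lemma \ref{stokes},
$$a_{j+1}-a_j=-\int_X\xi\,\big(2w\,u(V)u'(V)\,\di V+u(V)^2\,\di w\big)\wedge\dc V\wedge S_j+o(1).$$
The Cauchy--Schwarz inequality and \eqref{w} give
$$2\,|\di w\wedge\dc V\wedge S_j|\le\big(w^{-1}\di w\wedge\dc w+w\,\di V\wedge\dc V\big)\wedge S_j\le\big(Cw\kappa+\di V\wedge\dc V\big)\wedge S_j.$$
Using \eqref{two} again, we get $a_{j+1}\le Ca_j+C+o(1)$. By induction, $a_j\le C+o(1)$ for all $j$.
\end{proof}

\section{Admissible forms on compact lcK manifolds}\label{sproof}

In this section we prove Theorem \ref{inst}. The main step is the following mass bound, in which the constant does not depend on $L$.

\begin{prop}\label{upper}
If $\Omega$ is an admissible form of bidegree $(n-k,n-k)$ on $M$, then
$$\int_{\{-L\le t\le0\}}\Theta^k\wedge\Omega\le C+o(1).$$
\end{prop}

\begin{proof}
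We compare $V$ with a truncation. Fix a smooth convex function $\gamma$ on $\R$ which is constant on $(-\infty,-3]$ and satisfies $\gamma(s)=s$ for $s\ge-2$. Then $0\le\gamma'\le1$, and the function $W:=\gamma(V)$ satisfies $V\le W$ and $-3\le W\le0$. The form
$$\Psi:=\kappa+\ddc W=(1-\gamma'(V))\,\kappa+\gamma'(V)\,\Theta+\gamma''(V)\,\di V\wedge\dc V$$
is positive. It equals $\Theta$ on $\{V\ge-2\}$ and $\kappa$ on $\{V\le-3\}$, and
\begin{equation}\label{psi}
\Psi\le\kappa+\Theta+C\,\di V\wedge\dc V.
\end{equation}
In particular, Lemma \ref{mass} also applies to products involving $\Psi$.

Fix a smooth function $\zeta=\zeta(t)$ on $X$ with values in $[0,1]$, equal to $1$ for $t\le0$ and to $0$ for $t\ge1$. The integral to be estimated is at most $\int_X\xi\zeta\,\Theta^k\wedge\Omega=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&:=\int_X\xi\zeta\,\kappa^k\wedge\Omega,&I_2&:=\int_X\xi\zeta\,(\Psi^k-\kappa^k)\wedge\Omega,\\
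I_3&:=\int_X\xi\,(\Theta^k-\Psi^k)\wedge\Omega,&I_4&:=\int_X\xi(1-\zeta)\,(\Psi^k-\Theta^k)\wedge\Omega.
\end{align*}

\smallskip
{\bf The integral $I_1$.} Since $k\ge1$, \eqref{slab} gives $I_1\le C\int_{X\cap\{t\le1\}}e^{kt}\omega^n\le C$.

\smallskip
{\bf The integrals $I_2$ and $I_3$.} Both have the form $\int_X\xi\chi\,\ddc\phi\wedge S\wedge\Omega$, with
\begin{align*}
(\phi,\chi,S)&=\Big(W,\ \zeta,\ \sum_{j=0}^{k-1}\Psi^j\wedge\kappa^{k-1-j}\Big)&&\text{for }I_2,\\
(\phi,\chi,S)&=\Big(V-W,\ 1,\ \sum_{j=0}^{k-1}\Theta^j\wedge\Psi^{k-1-j}\Big)&&\text{for }I_3.
\end{align*}
In both cases $-K\le\phi\le0$ and $|\di\phi|\le|\di V|$. By Lemma \ref{c0}, the supports of $\phi$ and $\xi\chi$ meet in a compact subset of $X$. The integral is therefore equal to
$$\int_X\phi\;\ddc(\xi\chi\,S\wedge\Omega).$$
We expand by the Leibniz rule, and sort the terms into four groups.

(a) The term $\phi\,\xi\chi\,S\wedge\ddc\Omega$ is non-positive, because $\phi\le0$ and $\ddc\Omega\ge0$.

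(b) Consider the terms in which a factor of $S$ is differentiated. The forms $\Theta$ and $\Psi$ differ from $\kappa$ by $\ddc$-exact forms. So by \eqref{dk} each of these terms can be written as $B\wedge S'$, where $|B|\le o(1)h$ and $S'$ is a product of $j\le k-2$ factors among $\kappa,\Theta,\Psi$. By Lemma \ref{point} it is bounded by $o(1)\,\kappa\wedge S'\wedge\omega^{n-j-1}$. Its integral is thus $o(1)$ by Lemma \ref{mass}.

(c) Consider the remaining terms in which $\xi$ is differentiated. They are supported in $\{t\le-N\}$, where $\chi=1$. If $k\ge2$, they have the form $B\wedge S$ with $|B|\le C_L/N$. As $S$ has $k-1\ge1$ factors, their integrals are $o(1)$ by Lemmas \ref{point} and \ref{mass}. If $k=1$, then $S=1$ and $\Omega$ is closed, so their total contribution is
$$\int_X\phi\;\ddc\xi\wedge\Omega=-\int_X\di\phi\wedge\dc\xi\wedge\Omega.$$
This is again $o(1)$, since $\int_X|\di V|^2\omega^n\le C_L$ by Lemma \ref{mass} and $\int_X|\di\xi|^2\omega^n\le C/N$.

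(d) In all other terms $\chi$ is differentiated. They only occur in $I_2$, where $|\phi|\le3$, and they are supported in $\{0\le t\le1\}$, where $\kappa\le e\,\omega$. By Lemma \ref{point} their integrals are bounded by
$$C\sum_{j=0}^{k-1}\int_{\{0\le t\le1\}}\Psi^j\wedge\omega^{n-j},$$
which is at most $C$ by Lemma \ref{cln} in the Appendix.

Altogether, $I_2+I_3\le C+o(1)$.

\smallskip
{\bf The integral $I_4$.} The integrand vanishes outside $H:=X\cap\{t\ge0\}\cap\{V\le-2\}$. On $H$ we have $\xi=1$ and, since $n-k\ge1$,
$$\Omega\le C\omega^{n-k}=Ce^{-(n-k)t}\kappa^{n-k}\le Cw\,\kappa^{n-k}.$$
Dropping the non-positive term $-\Theta^k\wedge\Omega$, we obtain
$$I_4\le C\int_Hw\,\Psi^k\wedge\kappa^{n-k}.$$
Let $G$ be as in Proposition \ref{weighted}. On $H\setminus G$ we have $\Psi=\kappa$. On $H\cap G$, \eqref{psi} gives
$$\Psi^k\wedge\kappa^{n-k}\le C\sum_{j=0}^k\Theta^j\wedge\kappa^{n-j}+C\sum_{j=0}^{k-1}\di V\wedge\dc V\wedge\Theta^j\wedge\kappa^{n-1-j}.$$
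As $w\le1$ and $k\le n-1$, Proposition \ref{weighted} yields $I_4\le C+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inst}]
Assume Hypothesis \ref{hyp}, and let $\mu$ be the function \eqref{mu} of the family $\Omega_1,\dots,\Omega_r$. It is measurable and bounded, and we have to show that $\int_M\mu\,\omega^n=0$.

We first check that the factor $e^{\e V}$ in \eqref{ma} is harmless on most of $\{-L\le t\le0\}$. Let
$$Q:=\{-L\le t\le0\}\cap\{V\le-1-\e^{-1}\}.$$
Choose a profile $b$ equal to $1$ on $(-\infty,-1-\e^{-1}]$ and satisfying $|b'|\le2\e$. By Lemma \ref{hardy} and the choice of $\e$ in \eqref{epsK},
\begin{equation}\label{Q}
\int_Q\omega^n\le e^{(n-1)L}\big(C\e+o(1)\big)=C+o(1).
\end{equation}

At a point of $\{-L\le t\le0\}\setminus Q$ we have $e^{\e V}\ge e^{-2}$. Hence $\Theta^n\ge\lambda\,\omega^n$ there, with $\lambda:=e^{-2}L^{-1}<1$. We can thus write $\Theta=s\,\eta$, where $\eta^n=\omega^n$ and $s\ge\lambda^{1/n}$. Since $k_i\le n-1$, we have $s^{k_i}\ge\lambda^{(n-1)/n}$ for every $i$. Therefore
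$$\sum_{i=1}^r\Theta^{k_i}\wedge\Omega_i\ge\lambda^{(n-1)/n}\,\mu\,\omega^n\qquad\text{on }\{-L\le t\le0\}\setminus Q.$$
We integrate this inequality, using Proposition \ref{upper} on the left, and \eqref{slab} and \eqref{Q} on the right:
$$C+o(1)\ge\lambda^{(n-1)/n}\Big((L-\ell)\int_M\mu\,\omega^n-C-o(1)\Big).$$
Letting $N\to\infty$, we obtain
$$(L-\ell)\int_M\mu\,\omega^n\le CL^{(n-1)/n}\qquad\text{for all }L\ge1.$$
Letting now $L\to\infty$ shows that $\int_M\mu\,\omega^n=0$. This proves Theorem \ref{inst}, and with it Theorem \ref{main}.
\end{proof}

\section{Appendix}

We give here the two mass bounds used above. Both are variants of the Chern--Levine--Nirenberg inequalities.

\begin{proof}[Proof of Lemma \ref{mass}]
A product containing $\di V\wedge\dc V$ twice vanishes. In view of \eqref{h}, it is thus enough to show that the numbers
$$m_j:=\int_{M_N}\Theta^j\wedge\omega^{n-j}\quad(1\le j\le n),\qquad q_j:=\int_{M_N}\di V\wedge\dc V\wedge\Theta^j\wedge\omega^{n-1-j}\quad(0\le j\le n-1)$$
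are at most $C_L$.

By Gauduchon's theorem \cite{g}, there is a Hermitian form $\omega_0$ on $M$, conformal to $\omega$, with $\ddc(\omega_0^{n-1})=0$. Then
$$\int_{M_N}\Theta\wedge\omega_0^{n-1}=\int_{M_N}\kappa\wedge\omega_0^{n-1}\le C_L,$$
which bounds $m_1$. Moreover, $\ddc\big((V+K)^2\big)\wedge\omega_0^{n-1}$ has integral zero and $0\le V+K\le K$, so
$$\int_{M_N}\di V\wedge\dc V\wedge\omega_0^{n-1}=\int_{M_N}(V+K)(\kappa-\Theta)\wedge\omega_0^{n-1}\le K\int_{M_N}\kappa\wedge\omega_0^{n-1}.$$
This bounds $q_0$.

Let now $1\le j\le n-1$, assume that $m_1,\dots,m_j\le C_L$, and put $S:=\Theta^j\wedge\omega^{n-1-j}$. By \eqref{dk}, the form $\ddc S$ is a sum of terms $B\wedge\Theta^i$ with $0\le i\le j$ and $|B|\le C_L$. If $i<j$, and in particular if $i=0$, we even have $|B|\le C_Lh$. Hence $\int_{M_N}|\ddc S|\le C_L$ by Lemma \ref{point} and \eqref{h}. Since $|V|\le K$, the identities
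$$m_{j+1}=\int_{M_N}\kappa\wedge S+\int_{M_N}V\,\ddc S,\qquad2q_j=\int_{M_N}V^2\,\ddc S-2\int_{M_N}V\,(\Theta-\kappa)\wedge S$$
show first that $m_{j+1}\le C_L$, and then that $q_j\le C_L$.
\end{proof}

\begin{lemma}\label{cln}
Let $W\in C^\infty(M_N)$ satisfy $-3\le W\le0$ and $\Psi:=\kappa+\ddc W\ge0$. Then $\int_{\{0\le t\le1\}}\Psi^j\wedge\omega^{n-j}\le C$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
Fix finitely many pairs of coordinate balls $U'\Subset U$ in $M$, each $U$ being relatively compact in a chart, such that the smaller balls cover $M$. The oscillation of $t$ on a lift of $U$ is at most $C$. Hence at most $C/\ell_N$ lifts meet $\{0\le t\le1\}$, and on each of them $h\le C$.

On such a lift, $\kappa\le A\,\ddc|z|^2$ for a constant $A$ independent of $L$ and $N$. So $v:=W+A|z|^2$ is plurisubharmonic, $|v|\le C$, and $\Psi\le\ddc v$. The Chern--Levine--Nirenberg inequality \cite[Ch. III, (3.3)]{dem} bounds the ordinary integral of $(\ddc v)^j\wedge\omega^{n-j}$ over the lift of $U'$ by $C(\sup|v|)^j$. It remains to sum over the lifts and to multiply by $\ell_N$.
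\end{proof}

\end{document}
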